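\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}
\title{Moduli spaces of subspace configurations and counts of polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $a,b\geq1$, we prove that the number of polynomial plane curves of bidegree $(a,b)$ through $a+b$ general points is the Euler characteristic, in intersection cohomology, of the moduli space of $a+b$ points in $\mathbb{P}^{a-1}$. The cases $b=a$ and $b=a-1$ are a theorem of M.~Reineke and T.~Weist. Curves with prescribed multiple points correspond in the same way to configurations of subspaces. The proof is direct: for points on a hyperbola, a filtration on the coordinate ring of the scheme of curves recovers the Betti numbers and, for coprime $a$ and $b$, the cohomology ring.
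\end{abstract}
\maketitle

\section{Introduction}

Let $M_{d,m}$ be the moduli space of semistable configurations of $m$ ordered points in $\mathbb{P}^{d-1}$. M.~Reineke and T.~Weist \cite{RW} discovered that the Euler characteristics of $M_{d,2d-1}$ and, in intersection cohomology, of $M_{d,2d}$ count rational plane curves through general points with maximal tangency to a line. They showed that both sides obey a recursion of S.~Fomin and G.~Mikhalkin \cite{FM}, and pointed out that a direct geometric proof was lacking.\\[1ex]
This paper extends their identity to all the spaces $M_{d,m}$, and further to configurations of subspaces of arbitrary dimensions with indivisible dimension vector (Theorem \ref{main}). It also lifts the equality of numbers to an isomorphism of rings (Theorem \ref{ring}). The argument needs no recursion, no tropical correspondence theorem and no virtual classes.\\[1ex]
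The closest earlier result is due to P.~Bousseau \cite{Bo}. For a surface with an anticanonical divisor $D_1+D_2$ having two smooth components, he identified Gromov--Witten invariants of maximal tangency to $D_1$ with refined Donaldson--Thomas invariants of a quiver, provided the quiver is acyclic; see \cite{BW} for the resulting recursions. His proof reduces to the GW/Kronecker correspondence \cite{GPS,RW0}, which has since been extended to higher dimension \cite{AB}. These results are numerical, and \cite{Bo} requires a smooth boundary divisor and simple point conditions. Our curves typically have a cusp at infinity, and they may have any number of multiple points in general position. The idea of specializing the points to a conic is taken from \cite{Bo}.\\[1ex]
After this specialization, the equations of the curves become Bethe equations. Equations of this kind are known as presentations of quantum cohomology rings \cite{Ba,GK,PT}, also in the form of exchange relations for Chern polynomials \cite{BPZ,ZZ}. Our treatment of them combines the abelianization of \cite{ES} with A.~Givental's hypergeometric series \cite{Gi}. What is new is their use for the curve count, together with a properness statement (Lemma \ref{proper}) which lets us move the points off the conic again.\\[1ex]
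The remainder of this section introduces the two geometries and states the results. Section \ref{methods} collects facts on quiver moduli. Section \ref{bethe} studies the Bethe equations of an acyclic quiver. Section \ref{proofs} contains the proofs of the main results and some applications.

\subsection{Moduli spaces of subspace configurations}

We fix integers $a,b\geq1$ and a tuple $\mu=(\mu_1,\ldots,\mu_n)$ of positive integers with sum $m=a+b$. We call $(a;\mu)$ indivisible if $\gcd(a,\mu_1,\ldots,\mu_n)=1$. This is automatic if some $\mu_i$ equals $1$, or if $a$ and $b$ are coprime.\\[1ex]
A tuple of subspaces $U_1,\ldots,U_n\subset\C^a$ of dimensions $\mu_1,\ldots,\mu_n$ is semistable if
$$\sum_i\dim(U\cap U_i)\leq\frac{m}{a}\dim U$$
for all non-zero proper subspaces $U\subset\C^a$. It is stable if these inequalities are strict. Let $M_{a,\mu}$ be the quotient of the semistable locus by $\mathrm{PGL}_a$. It is projective, and smooth if $a$ and $b$ are coprime. For $\mu=(1,\ldots,1)$ it is $M_{a,m}$, and stable configurations exist. We write
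$$h_l(a,\mu)=\dim\mathrm{IH}^{2l}(M_{a,\mu})$$
if there is a stable configuration, and $h_l(a,\mu)=0$ otherwise. In the indivisible case the odd intersection cohomology vanishes (see Section \ref{small}), so that $\sum_lh_l(a,\mu)=\chi_\IC(M_{a,\mu})$ whenever stable configurations exist.

\subsection{Polynomial curves}\label{curves}

A polynomial curve of bidegree $(a,b)$ is the image of a generically injective map
$$\A^1\rightarrow\A^2,\quad t\mapsto(x(t),y(t)),\qquad\deg x=a,\quad\deg y=b.$$
Thus polynomial curves are the rational curves with a single branch at infinity. The parametrization is unique up to an affine substitution in $t$. The multiplicity of the curve at a point $(\alpha,\beta)$ is the degree of $\gcd(x-\alpha,y-\beta)$.\\[1ex]
For a tuple $p$ of points $p_i=(\alpha_i,\beta_i)\in\A^2$, let $Y_p$ be the scheme of tuples of polynomials $(x,y,P_1,\ldots,P_n)$ of degrees $a,b,\mu_1,\ldots,\mu_n$, with the $P_i$ monic, such that
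\begin{equation}\label{inc}
P_i\mid x-\alpha_i\quad\mbox{and}\quad P_i\mid y-\beta_i\quad\mbox{for all }i.
\end{equation}
We require the tuple to be normalized, meaning that $x$ is monic and that the roots of $xP_1\cdots P_n$ have sum zero. The affine substitutions preserving this normalization form the group $C_a$ of $a$-th roots of unity, and we put $X_p=Y_p/C_a$.

\subsection{Main results}

\begin{thm}\label{main}
Let $(a;\mu)$ be indivisible, and let $p_1,\ldots,p_n\in\A^2$ be general points. Then $X_p$ is a finite scheme, whose points are the polynomial curves of bidegree $(a,b)$ with multiplicity $\mu_i$ at $p_i$ for all $i$. Its length is $\chi_\IC(M_{a,\mu})$ if a stable configuration exists, and zero otherwise. If some $\mu_i$ equals $1$, then $X_p$ is reduced, so that every curve is counted once.
\end{thm}

\begin{cor}\label{points}
For all $1\leq d<m$, exactly $\chi_\IC(M_{d,m})$ polynomial curves of bidegree $(d,m-d)$ pass through $m$ general points of the plane.
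\end{cor}

A general polynomial curve of bidegree $(d,d)$ has tangency of order $d$ with the line at infinity at an unspecified point. For bidegree $(d,d-1)$, this point is $[1:0:0]$. In the notation of \cite{FM}, the cases $m=2d$ and $m=2d-1$ of the corollary therefore read
$$N_{d,0}(\emptyset,(d))=\chi_\IC(M_{d,2d}),\qquad N_{d,0}((d),\emptyset)=\chi(M_{d,2d-1}),$$
which is the main result of \cite{RW}. The duality between $M_{d,m}$ and $M_{m-d,m}$ used there corresponds to exchanging $x$ and $y$. As an example outside these cases, $\chi(M_{2,7})=38$ curves of bidegree $(2,5)$ pass through seven general points.\\[1ex]
The curves know more than the Euler characteristic. Suppose that the $p_i=(c_i,c_i^{-1})$ are distinct points of the hyperbola $xy=1$. We will see that $Y_p$ then splits into $a$ open and closed pieces, according to the leading coefficient of $y$. The coordinate ring of each piece is generated by the coefficients of $x,P_1,\ldots,P_n$. We filter it by giving weight $l$ to the coefficient lying $l$ steps below the leading one.

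\begin{thm}\label{ring}
Let $p_1,\ldots,p_n$ be distinct points of the hyperbola, and let $Y$ be one of the pieces of $Y_p$.
\begin{enumerate}
\item If $a$ and $b$ are coprime, then $Y\simeq X_p$, and there is an isomorphism of graded algebras
$$\gr\C[X_p]\simeq H^{2*}(M_{a,\mu},\C).$$
\item If $(a;\mu)$ is indivisible and the points are general on the hyperbola, then $\dim\gr_l\C[Y]=h_l(a,\mu)$ for all $l$.
\end{enumerate}
\end{thm}

Section \ref{apps} derives an existence criterion for polynomial curves with given multiple points, and a lower bound for the number of real curves.

\begin{rem}\normalfont
Three questions are not settled here. We do not treat the invariants of \cite{FM} in positive genus or with several branches at infinity. We exclude divisible $(a;\mu)$, for which multiple covers can solve \eqref{inc}. Finally, we do not know whether $X_p$ is reduced for general $p$ when all $\mu_i\geq2$.
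\end{rem}

\section{Methods from quiver moduli}\label{methods}

\subsection{Stabilities}\label{stab}

Let $Q$ be a connected quiver without oriented cycles and with at least two vertices. Let $\bd=(d_i)_{i\in Q_0}$ be an indivisible dimension vector with positive entries. We call $\be\in\mathbb{N}^{Q_0}$ proper if $\be\leq\bd$ and $\be\neq0,\bd$.\\[1ex]
A stability is a linear form $\theta:\Z^{Q_0}\rightarrow\Z$ with $\theta(\bd)=0$. A representation of dimension vector $\bd$ is semistable (resp.\ stable) if $\theta\leq0$ (resp.\ $\theta<0$) on the dimension vectors of all non-zero proper subrepresentations. We denote the projective moduli space of semistable representations by $M^\theta$. We call $\theta$ generic if $\theta(\be)\neq0$ for all proper $\be$; then $M^\theta$ is smooth. The canonical stability is
$$\kappa(\be)=\sum_{\alpha:i\rightarrow j}(e_id_j-d_ie_j).$$
We call a generic $\theta$ adapted if $\kappa(\be)>0$ implies $\theta(\be)>0$ for proper $\be$. Passing to $\bd-\be$ shows that $\theta(\be)>0$ then implies $\kappa(\be)\geq0$. Since $\bd$ is indivisible, a generic stability exists, and adding a large multiple of $\kappa$ makes it adapted.

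\subsection{Presentation of cohomology}\label{pres}

Let $V$ be the set of pairs $(i,r)$ with $i\in Q_0$ and $1\leq r\leq d_i$. We make it the vertex set of an acyclic quiver by drawing, for every arrow $i\rightarrow j$ of $Q$ and all $r,s$, an arrow $(i,r)\rightarrow(j,s)$. A subset $S\subset V$ has a dimension vector $\be\leq\bd$. We write $\theta(S)=\theta(\be)$ and $\bar S=V\setminus S$. In the graded ring
$$A=\C[z_v\,:\,v\in V]\Big/\Big(\sum_vz_v\Big)$$
we attach to an arrow $\epsilon:v\rightarrow v'$ the element $w_\epsilon=z_v-z_{v'}$. We let $\omega_S$ be the product of the $w_\epsilon$ over all arrows from $S$ to $\bar S$. Counting arrows gives
\begin{equation}\label{deg}
\deg\omega_S-\deg\omega_{\bar S}=\kappa(S).
\end{equation}
The group $W=\prod_iS_{d_i}$ acts on $A$. We put
$$\Delta=\prod_i\prod_{r<s}(z_{i,r}-z_{i,s}),\qquad\partial f=\frac{1}{|W|\,\Delta}\sum_{\sigma\in W}\mathrm{sgn}(\sigma)\,\sigma(f).$$
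The map $\partial:A\rightarrow A^W$ is $A^W$-linear with $\partial\Delta=1$, so that $A=\Delta A^W\oplus\ker\partial$. Every $W$-stable ideal is compatible with this decomposition.\\[1ex]
For generic $\theta$, let $I_\theta\subset A$ be the ideal generated by the $\omega_S$ with $\theta(S)>0$. The tautological presentation of the Chow ring (\cite[Theorem 14]{Fr}, see also \cite{ES,FR}) and the bijectivity of the cycle map \cite{KW} give
\begin{equation}\label{taut}
H^*(M^\theta,\C)=H^{2*}(M^\theta,\C)\simeq A^W/\partial(I_\theta).
\end{equation}
Here the $z_{i,r}$ are the Chern roots of the dual universal bundles, shifted by a common class to have sum zero. The ring is zero if $M^\theta$ is empty. The same result for the quiver on $V$, with all dimensions equal to $1$, shows that $A/I_\theta$ is finite dimensional.

\subsection{The subspace quiver}\label{small}

Let $Q$ have vertices $0,1,\ldots,n$ and arrows $i\rightarrow0$ for $i\geq1$, and let $\bd=(a;\mu)$ be indivisible. Then $\kappa(\be)=a\sum_{i\geq1}e_i-me_0$. Semistable representations have injective maps, and $M^\kappa=M_{a,\mu}$. If $a$ and $b$ are coprime, $\kappa$ is generic. We claim that, for $\theta$ adapted,
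\begin{equation}\label{betti}
\dim H^{2l}(M^\theta,\C)=h_l(a,\mu).
\end{equation}
The Euler form is symmetric on $\ker\kappa$. If a $\kappa$-stable representation exists, this symmetry implies that $M^\theta\rightarrow M^\kappa$ is a small resolution \cite[Theorem 4.3]{Re}, which proves \eqref{betti} in this case.\\[1ex]
By \cite[Theorem 6.1]{Sch}, a $\kappa$-stable representation exists if and only if $\bd$ is a Schur root, that is, if some representation of dimension vector $\bd$ has only scalar endomorphisms. Since $\theta$-stable representations have this property, $M^\theta$ is empty in the remaining case, and \eqref{betti} holds again.

\section{Techniques for Bethe equations}\label{bethe}

\subsection{The equations}

We return to the general setting of Section \ref{stab}. Let $\Gamma=\Z^{Q_0}/\Z\bd$, and let $B=\C[\Gamma]$, with monomials $q^\be$ and generators $q_i$. Since $\bd$ is indivisible,
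$$T=\operatorname{Spec}B=\Big\{c\in(\C^*)^{Q_0}\,:\,\prod_ic_i^{d_i}=1\Big\}$$
is irreducible. We write $q^S=q^\be$ if $S\subset V$ has dimension vector $\be$; thus $q^Sq^{\bar S}=1$. Consider the polynomials
$$P_i(t)=\prod_r(t-z_{i,r}),\qquad F_i(t)=\prod_{\alpha:i\rightarrow j}P_j(t)-q_i\prod_{\alpha:h\rightarrow i}(-1)^{d_h}P_h(t).$$
Let $J\subset A^W\otimes B$ be the ideal generated by the coefficients of the remainder of $F_i$ modulo $P_i$, for all $i$. We put $R=(A^W\otimes B)/J$, and denote by $R_c$ its fibre at $c\in T$. So $\operatorname{Spec}R_c$ parametrizes tuples of monic polynomials $P_i$ of degrees $d_i$, whose roots have total sum zero, and which satisfy $P_i\mid F_i$ at $q=c$. The grading of $A^W$ induces an increasing filtration on $R_c$. The goal of this section is the following result.

\begin{thm}\label{general}
Let $\theta$ be adapted.
\begin{enumerate}
\item For $c$ in a dense open subset of $T$, we have $\dim\gr_lR_c=\dim H^{2l}(M^\theta,\C)$ for all $l$.
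\item If $\kappa$ is generic, then $\gr R_c\simeq H^{2*}(M^\kappa,\C)$ as graded algebras, for every $c\in T$.
\end{enumerate}
\end{thm}

\subsection{Passing to the roots}

For $v=(i,r)$ we have
$$F_i(z_v)=\omega_{\{v\}}-q_i\,\omega_{V\setminus\{v\}}.$$
Let $\tilde J\subset A\otimes B$ be the ideal generated by these elements.

\begin{lem}\label{roots}
We have $\partial\tilde J\subset J$ and $\Delta J\subset\tilde J$. The ideal $\tilde J$ contains $\omega_S-q^S\omega_{\bar S}$ for every $S$, and it is generated by those of these elements with $\theta(S)>0$.
\end{lem}

The element $F_i(z_{i,r})$ is the value at $z_{i,r}$ of the remainder of $F_i$ modulo $P_i$. Hence $\tilde J\subset JA$, and $\partial\tilde J\subset J$. Conversely, Lagrange interpolation recovers the remainder from these values with denominators dividing $\Delta$, so $\Delta J\subset\tilde J$.\\[1ex]
Next, every $w_\epsilon$ is a unit modulo $\tilde J$. Indeed, if this holds for all arrows ending at $v$, then the equation at $v$ shows it for all arrows starting at $v$, and we conclude by induction because the quiver is acyclic. We may therefore multiply the equations at all $v\in S$ and cancel the arrows inside $S$. This gives $\omega_S\equiv q^S\omega_{\bar S}$. The relations for $S$ and $\bar S$ agree up to a unit, and $\theta$ is positive on one of $\{v\}$ and $V\setminus\{v\}$. This proves the lemma.

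\subsection{Construction of a basis}

Let $\Gamma_+\subset\Gamma$ be the monoid generated by the proper $\be$ with $\theta(\be)>0$. It generates $\Gamma$ as a group, and $\theta$ is positive on $\Gamma_+\setminus\{0\}$. Thus $\widehat B=\C[[\Gamma_+]]$ is a complete local domain whose fraction field contains $B$. We denote its maximal ideal by $\mathfrak m$. Choose homogeneous $f_1,\ldots,f_N\in A$ mapping to a basis of $\tilde H=A/I_\theta$.

\begin{pro}\label{free}
The ring
$$(A\otimes\widehat B)\big/\big(\omega_S-q^S\omega_{\bar S}\,:\,\theta(S)>0\big)$$
is a free $\widehat B$-module with basis $f_1,\ldots,f_N$. In it, every element of $A$ of degree at most $l$ is a combination of the $f_j$ of degree at most $l$.
\end{pro}

We introduce a variable $\hbar$ of degree $1$. For $k\in\Z^V/\Z(1,\ldots,1)$, let $\sigma_k$ be the automorphism of $A[\hbar]$ which fixes $\hbar$ and adds $(k_v-k_{v'})\hbar$ to each $z_v-z_{v'}$. Let $1_S$ be the indicator vector of $S$. Let $\mathcal M$ be the quotient of $A\otimes\widehat B[\hbar]$ by the $\widehat B[\hbar]$-span of the elements
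$$r_S(f)=f\,\omega_S-q^S\sigma_{1_S}(f)\,\omega_{\bar S},\qquad f\in A,\quad\theta(S)>0.$$
The ring in the proposition is $\mathcal M/\hbar\mathcal M$. It therefore suffices to show that $\mathcal M$ is free over $\widehat B[\hbar]$ on the $f_j$, with the stated bound on degrees.\\[1ex]
We first show that the $f_j$ span. The polynomials of total degree at most $l$ in $z$ and $\hbar$ form a finite $\widehat B$-module $E_l$. Let $f$ be homogeneous and $\theta(S)>0$, with $e+\deg f+\deg\omega_S\leq l$. Since $\kappa(S)\geq0$, formula \eqref{deg} shows that $\hbar^er_S(f)\in E_l$. Modulo $\mathfrak m$, this element is $\hbar^ef\omega_S$. By Nakayama's lemma, $E_l$ is spanned by these elements together with the $\hbar^ef_j$ of degree at most $l$.\\[1ex]
To prove linear independence, we use the series of \cite{Gi}. Put
$$\phi_e(w)=\prod_{j=1}^e(w+j\hbar)^{-1}\ \mbox{ for }e\geq0,\qquad\phi_e(w)=\prod_{j=e+1}^0(w+j\hbar)\ \mbox{ for }e<0.$$
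Then $(w+e\hbar)\phi_e(w)=\phi_{e-1}(w)$ for all $e\in\Z$. Since the $w_\epsilon$ are nilpotent in $\tilde H$, we can define
$$G_k=\prod_{\epsilon:v\rightarrow v'}\phi_{k_v-k_{v'}}(w_\epsilon)\in\tilde H[\hbar^{\pm1}].$$
Comparing the factors one arrow at a time gives
\begin{equation}\label{shift}
\sigma_k(\omega_S)\,G_k=\sigma_{k-1_S}(\omega_{\bar S})\,G_{k-1_S}.
\end{equation}
Let $\bar k\in\Gamma$ be the class of $(\sum_rk_{i,r})_i$. The class $k$ is the sum of the vectors $1_S$ over its level sets $S=\{v:k_v\geq e\}$, where $\min k<e\leq\max k$. For such a set, every arrow $v\rightarrow v'$ from $\bar S$ to $S$ has $k_v-k_{v'}<0$, so $\omega_{\bar S}$ divides $G_k$. Hence $G_k\neq0$ forces $\theta(S)>0$ for all level sets. In that case $\bar k\in\Gamma_+$ and $\theta(\bar k)\geq\max k-\min k$. Consequently
$$\Phi(f)=\sum_kq^{\bar k}\,\sigma_k(f)\,G_k\in\tilde H[\hbar^{\pm1}][[\Gamma_+]]$$
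is well defined for $f\in A[\hbar]$, and its constant term in $q$ is the class of $f$. We extend $\Phi$ linearly over $\widehat B$.\\[1ex]
By \eqref{shift} and a shift of the summation index, $\Phi(r_S(f))=0$. So $\Phi$ factors through $\mathcal M$. The matrix expressing the $\Phi(f_j)$ in the basis $f_j$ of $\tilde H$ has the identity as its constant term, and is thus invertible. Hence the $f_j$ are linearly independent in $\mathcal M$, which proves the proposition.

\subsection{Proof of Theorem \ref{general}}

Choose homogeneous $g_1,\ldots,g_h\in A^W$ mapping to a basis of \eqref{taut}. We may take $f_j=\Delta g_j$ for $j\leq h$, and $f_j\in\ker\partial$ for $j>h$. Let us first extend scalars from $B$ to the fraction field of $\widehat B$. By Lemma \ref{roots}, Proposition \ref{free} then describes the quotient by $\tilde J$.\\[1ex]
If $\sum_ju_jg_j\in J$, then $\sum_ju_j\Delta g_j\in\tilde J$, so all $u_j$ vanish. If $g\in A^W$ has degree at most $l$, we expand $\Delta g$ in the $f_j$ and apply $\partial$. This writes $g$, modulo $J$, as a combination of the $g_j$ of degree at most $l$. Both assertions descend to the fraction field of $B$.\\[1ex]
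The second assertion for all $g$ follows from finitely many instances, namely for $1$ and for the products of the $g_j$ with homogeneous generators of $A^W$. So it holds in $R[u^{-1}]$ for some non-zero $u\in B$. Thus $R[u^{-1}]$ is free on the $g_j$, compatibly with the filtration. This proves (1).\\[1ex]
Now let $\kappa$ be generic, and take $\theta=\kappa$. By Lemma \ref{roots}, we have
$$\partial(f\omega_S)=q^S\partial(f\omega_{\bar S})\quad\mbox{in }R.$$
If $f$ is homogeneous and $\kappa(S)>0$, the right hand side has smaller degree by \eqref{deg}. By \eqref{taut}, we obtain a surjection of graded algebras $H^{2*}(M^\kappa,\C)\rightarrow\gr R_c$ for every $c$. Induction on the degree also shows that the $g_j$ span $R$ over $B$. As they are linearly independent, $\dim R_c=h$ for every $c$, and the surjection is an isomorphism. This proves (2).

\section{Proofs of the main results and applications}\label{proofs}

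\subsection{Points on the hyperbola}\label{hyp}

For the subspace quiver we write $x=P_0$ and $\Pi=\prod_{i\geq1}(-1)^{\mu_i}P_i$. The equations of $R_c$ become
\begin{equation}\label{sub}
P_i\mid x-c_i\quad(i\geq1),\qquad x\mid1-c_0\Pi.
\end{equation}
Let $p_i=(c_i,c_i^{-1})$ be distinct points. We claim that
\begin{equation}\label{split}
Y_p\simeq\coprod_{c_0}\operatorname{Spec}R_{(c_0,c_1,\ldots,c_n)},
\end{equation}
where $c_0$ runs through the $a$ solutions of $c_0^a\prod_ic_i^{\mu_i}=1$.\\[1ex]
Consider a point of $Y_p$ with values in any $\C$-algebra. The $P_i$ are pairwise comaximal, since they divide the $x-c_i$, and each of them divides $1-xy$. Comparing degrees, we get $1-xy=c_0\Pi$, where $(-1)^{m+1}c_0$ is the leading coefficient of $y$. The product of the values of $\Pi$ at the roots of $x$ equals the product of the values of $x$ at the roots of $\Pi$. Hence $c_0^{-a}=\prod_ic_i^{\mu_i}$, and \eqref{sub} holds. Conversely, given a solution of \eqref{sub}, the polynomial $y=(1-c_0\Pi)/x$ has degree $b$ and is congruent to $c_i^{-1}$ modulo $P_i$. This proves \eqref{split}, and the filtrations on both sides agree.\\[1ex]
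An element $\zeta\in C_a$ multiplies $c_0$ by $\zeta^b$. For coprime $a$ and $b$, the group $C_a$ therefore permutes the pieces simply transitively, and each of them is isomorphic to $X_p$. So Theorem \ref{ring}(1) follows from Theorem \ref{general}(2).\\[1ex]
The irreducible torus $T$ is finite over the torus of all $(c_1,\ldots,c_n)$. For general $c_1,\ldots,c_n$, all $a$ choices of $c_0$ thus give points in the open set of Theorem \ref{general}(1). Together with \eqref{betti}, this proves Theorem \ref{ring}(2).

\subsection{Properness}

We now show that no curve is lost when general points are moved onto the hyperbola. Let $K$ be the field of Puiseux series in $s$ over $\C$, with absolute value $|\cdot|$ and valuation ring $\cO$. For $u,u'\in K^*$ we write $u\sim u'$ if $|u/u'-1|<1$.

\begin{lem}\label{proper}
Let $c_1,\ldots,c_n\in\C^*$ be multiplicatively independent, and let $(\alpha_i,\beta_i)\in\cO^2$ reduce to $(c_i,c_i^{-1})$. Let $x,y\in K[t]$ have degrees $a,b$, and let $P_i\in K[t]$ be a monic common divisor of $x-\alpha_i$ and $y-\beta_i$.
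\begin{enumerate}
\item We have $\sum_i\deg P_i\leq a+b$.
\item Suppose that $\deg P_i=\mu_i$ for all $i$, that $(a;\mu)$ is indivisible, and that the tuple is normalized. Then $x$, $y$ and the $P_i$ lie in $\cO[t]$, and the leading coefficient of $y$ is a unit.
\end{enumerate}
\end{lem}

Every root of a $P_i$ lies in $\Omega=\{t\in K:|x(t)|\leq1,\ |y(t)|\leq1\}$. Around each such root there is a largest closed disk contained in $\Omega$; its radius is read off from the Taylor coefficients of $x$ and $y$. Let $D_j=\tau_j+\pi_j\cO$, for $j=1,\ldots,r$, be the distinct disks obtained in this way. They are disjoint.\\[1ex]
The polynomials $x(\tau_j+\pi_ju)$ and $y(\tau_j+\pi_ju)$ lie in $\cO[u]$. Let $x_j,y_j\in\C[u]$ be their reductions. These are non-zero, since they take values $c_i$ and $c_i^{-1}$ for some $i$. They are not both constant, by maximality of $D_j$. Their degrees $a_j$ and $b_j$ are the numbers of roots of $x$ and $y$ in $D_j$.\\[1ex]
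Let $\mu_{ij}$ be the number of roots of $P_i$ in $D_j$, and put $m_j=\sum_i\mu_{ij}>0$. Reducing these roots gives a monic common divisor of $x_j-c_i$ and $y_j-c_i^{-1}$ of degree $\mu_{ij}$. For varying $i$ these divisors are pairwise coprime, so their product $\Pi_j$ divides $1-x_jy_j$. The latter polynomial has degree $a_j+b_j>0$. Hence $m_j\leq a_j+b_j$, and summing over $j$ proves (1).\\[1ex]
In the situation of (2), all these inequalities are equalities. Thus $m_j=a_j+b_j$, and all roots of $x$ and $y$ lie in the $D_j$. If $\xi_j$ and $\eta_j$ are the leading coefficients of $x_j$ and $y_j$, then $1-x_jy_j=-\xi_j\eta_j\Pi_j$. Taking the resultant of $x_j$ and $\Pi_j$, we find
\begin{equation}\label{menelaus}
\prod_ic_i^{\mu_{ij}}=\pm\,\xi_j^{b_j}\eta_j^{-a_j}.
\end{equation}
Put $\delta_{jj}=\pi_j$, and $\delta_{jl}=\tau_j-\tau_l$ for $l\neq j$. Disjointness of the disks means that $|\delta_{jj}|<|\delta_{jl}|$ for $l\neq j$. Let $\eta$ be the leading coefficient of $y$, and recall that $x$ is monic. Factoring $x$ and $y$ into linear factors gives
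\begin{equation}\label{lead}
\xi_j\sim\prod_l\delta_{jl}^{a_l},\qquad\eta_j\sim\eta\prod_l\delta_{jl}^{b_l}.
\end{equation}
We set $v_l=ba_l-ab_l$, so that $\sum_lv_l=0$, and $L_{jl}=\log|\delta_{jl}|$. By \eqref{lead},
\begin{equation}\label{ratio}
\xi_j^b\eta_j^{-a}\sim\eta^{-a}\prod_l\delta_{jl}^{v_l}.
\end{equation}
The left hand side has absolute value $1$, so $\sum_lL_{jl}v_l$ does not depend on $j$. Consequently $\sum_{j,l}L_{jl}v_jv_l=0$.\\[1ex]
We claim that this forces $v=0$. For real $\rho$, the condition $L_{jl}\leq\rho$ defines an equivalence relation on $\{j:L_{jj}\leq\rho\}$, by the ultrametric inequality, and it holds for no other pairs. For $\rho_0>\max L_{jl}$ we therefore have
$$0=\sum_{j,l}(\rho_0-L_{jl})v_jv_l=\int_{-\infty}^{\rho_0}\ \sum_{\text{classes }E\text{ at }\rho}\Big(\sum_{j\in E}v_j\Big)^2d\rho.$$
For $\rho$ slightly larger than $L_{jj}$, the set $\{j\}$ is a class. Hence $v_j=0$, as claimed.\\[1ex]
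It follows that $(a_j,b_j)=\frac{m_j}{m}(a,b)$. By \eqref{ratio}, it also follows that $\gamma=\xi_j^b\eta_j^{-a}\in\C^*$ does not depend on $j$. The $m$-th power of \eqref{menelaus} now reads
$$\prod_ic_i^{m\mu_{ij}}=\pm\gamma^{m_j}.$$
As the $c_i$ are multiplicatively independent, $\mu_{ij}/m_j$ does not depend on $j$, and so $\mu_{ij}=\frac{m_j}{m}\mu_i$. Thus $\frac{m_j}{m}(a;\mu)$ is an integral vector. Indivisibility forces $m_j=m$, that is, $r=1$.\\[1ex]
The single disk $D_1$ contains all roots of $x$, $y$ and the $P_i$. By \eqref{lead}, we have $|\pi_1|=|\eta|=1$. The disk also contains the mean of the roots of $xP_1\cdots P_n$, which is $0$. Hence $D_1=\cO$, and the lemma is proved.

\subsection{General points}

We can now prove Theorem \ref{main}. Put $\chi=\sum_lh_l(a,\mu)$. The schemes $Y_p$ are the fibres of an affine morphism $\mathcal Y\rightarrow(\A^2)^n$. The normalized tuples of polynomials form a smooth variety of dimension $a+(b+1)+m-1=2m$, and \eqref{inc} consists of $2m$ equations. So this morphism is flat at all points of a finite fibre.\\[1ex]
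Choose multiplicatively independent $c_1,\ldots,c_n$ which are general in the sense of Theorem \ref{ring}(2). This is possible because multiplicatively independent tuples are Zariski dense. The fibre over the points $(c_i,c_i^{-1})$ has length $a\chi$. Choose $\alpha_i,\beta_i\in\C[[s]]$, algebraically independent over $\C$, with constant terms $c_i,c_i^{-1}$, and pull $\mathcal Y$ back to $\C[[s]]$.\\[1ex]
Since $\C[[s]]$ is henselian and the special fibre is finite, the pullback is a disjoint union $\mathcal Y'\sqcup\mathcal Y''$, where $\mathcal Y'$ is finite and $\mathcal Y''$ has empty special fibre. By flatness, $\mathcal Y'$ has degree $a\chi$. By Lemma \ref{proper}(2), every $K$-point of the pullback extends to an $\cO$-point. As $K$ is an algebraic closure of $\C((s))$, this shows that $\mathcal Y''$ is empty. The point $(\alpha_i,\beta_i)_i$ lies over the generic point of $(\A^2)^n$. Hence $Y_p$ has length $a\chi$ for general $p$.\\[1ex]
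In the same way, Lemma \ref{proper}(1) shows that, for general $p=(\alpha_i,\beta_i)_i$, all points of $Y_p$ satisfy
$$P_i=\gcd(x-\alpha_i,y-\beta_i).$$
Suppose that $f=(x,y)$ has degree $k$ onto its image. Then it factors through a polynomial map $\A^1\rightarrow\A^1$ of degree $k$, the target being the normalization of the image. So $k$ divides $a$ and all $\mu_i$, and $k=1$. Thus the points of $X_p$ are exactly the curves in the theorem. Moreover $C_a$ acts freely on $Y_p$, so $X_p$ has length $\chi$.\\[1ex]
It remains to prove reducedness when, say, $\mu_1=1$. We use the standard normal bundle argument; compare \cite{GP}. For general $p$, each point of $Y_p$ is a general point of a component of $\mathcal Y_{\rm red}$ dominating the base. There the component is \'etale over the base, and the distinct roots of the $P_i$ are locally holomorphic functions with constant multiplicities.\\[1ex]
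Let $\tau_1$ be the root of $P_1$. Then $f'(\tau_1)\neq0$, because $P_1$ is the greatest common divisor. We move $p_1$ in a direction transversal to $f'(\tau_1)$, keep the other points fixed, and denote derivatives along this motion by a dot. The polynomial
$$\nu=\det(\dot f,f')=\dot xy'-\dot yx'$$
has degree at most $m-1$, and $\nu(\tau_1)\neq0$. It is divisible by $g=\gcd(x',y')$. If $\tau$ is a root of $P_i$ of multiplicity $e$, with $i\geq2$, then $(t-\tau)^e$ divides $f-p_i$ throughout the motion. It therefore divides $\dot f+\dot\tau f'$, and hence also
$$\nu/g=\det(\dot f+\dot\tau f',\,f'/g).$$
So $P_2\cdots P_n$, which has degree $m-1$, divides $\nu/g\neq0$. We conclude that $g=1$. Thus $f$ is an immersion, and the $P_i$ have simple roots.\\[1ex]
Now consider a Zariski tangent vector to $Y_p$. It satisfies $\dot f(\tau)+\dot\tau f'(\tau)=0$ at the $m$ distinct roots $\tau$ of $P_1\cdots P_n$. Then $\det(\dot f,f')$ has $m$ zeros and vanishes identically. Since $g=1$, we get $\dot f=uf'$ for a polynomial $u$, and $\dot\tau=-u(\tau)$. As $x$ is monic, $\deg\dot x<a$, so $u$ is constant. The tangent vector is therefore an infinitesimal translation of $t$, and the normalization forces $u=0$. Hence $Y_p$ and $X_p$ are reduced. This finishes the proof of Theorem \ref{main}, and Corollary \ref{points} is the case $\mu=(1,\ldots,1)$.

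\subsection{Applications}\label{apps}

Theorem \ref{main} solves an interpolation problem.

\begin{cor}
Let $(a;\mu)$ be indivisible. A polynomial curve of bidegree $(a,b)$ with multiplicities $\mu_1,\ldots,\mu_n$ at $n$ general points exists if and only if $(a;\mu)$ is a Schur root of the subspace quiver. In particular, it exists whenever $2\mu_i\leq\min(a,b)$ for all $i$.
\end{cor}

The first assertion follows from Theorem \ref{main} and Section \ref{small}. For the second, we may exchange $x$ and $y$ and assume $a\leq b$. The inequalities $2\mu_i\leq a$ and $2a\leq m$ say that $(a;\mu)$ lies in the fundamental region, and indivisible vectors in this region are Schur roots \cite{Ka}.\\[1ex]
The ring isomorphism also gives information over $\mathbb R$, by a signature argument in the manner of \cite{EL}.

\begin{cor}
Let $a$ be odd and coprime to $b$, and let $p_1,\ldots,p_n$ be distinct real points of the hyperbola. Counted with multiplicity, at least $|\sum_l(-1)^lh_l(a,\mu)|$ of the curves parametrized by $X_p$ are real.
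\end{cor}

We may assume that $M=M_{a,\mu}$ is non-empty, and put $D=\dim M$. Choose $c_0$ real in \eqref{split}. Then the algebra $R_c$ and the isomorphism of Theorem \ref{ring}(1) are defined over $\mathbb R$. Let $\lambda$ be the projection of the real algebra onto its top graded piece $\gr_D\simeq\mathbb R$.\\[1ex]
By Poincar\'e duality, the form $\lambda(fg)$ is non-degenerate, and the filtration steps of indices $l$ and $D-1-l$ are each other's orthogonal complements. So its signature is that of $M$ up to sign. By the Hodge index theorem, the latter is $\sum_l(-1)^lh_l(a,\mu)$. The local factors of the algebra are mutually orthogonal. Those at non-real points have signature zero, since multiplication by $\sqrt{-1}$ changes the sign of the form. The bound follows.

\begin{rem}\normalfont
Theorem \ref{general} places the correspondences of \cite{RW} and \cite{RW0} in one framework. For a complete bipartite quiver with sources $i$ and sinks $j$, put $x=\prod_jP_j$ and $y=\prod_i(-1)^{d_i}P_i$. The equations of $R_c$ read $P_i\mid x-c_i$ and $P_j\mid y-c_j^{-1}$. They describe polynomial maps with prescribed multiplicities at given points of the two coordinate axes, which is the incidence problem behind \cite{GPS,RW0}. If $\deg x$ and $\deg y$ are coprime, the coordinate ring of this scheme of curves thus degenerates to the cohomology ring of the bipartite quiver moduli space.
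\end{rem}

\end{document}
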